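# Using Connected Flows to Study High-Order Phase Dynamics: Three Scaling Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyond the weak coupling limit, the phase model of pairwise coupled oscillators contains terms that join many units, or units without a common edge. Such terms have so far been calculated order by order. In this paper their order in the coupling strength $\varepsilon$ is studied for arbitrary modes in networks of Stuart-Landau oscillators on any connected graph. It is governed by the size of the smallest connected flow on the graph whose divergence is the mode. Three scaling laws are proved. First, this number bounds the order of every term in the coupling function, and for non-isochronous oscillators it is generically exact for all modes of the line of three and of all-to-all networks. Next, it is generically the exact order of every combination tone on every graph. Finally, for every graph and every resonance $l\cdot\omega=0$, the combination $l\cdot\varphi$ generically locks in a tongue of width $W\varepsilon^{\mu}+O(\varepsilon^{\mu+1})$, where $W>0$ and $\mu$ is given by the same flow problem. The many-body terms are thus generically present at all orders, whichever definition of the phases is used.

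## 1 Introduction

In the 18th century the violinist Tartini described a third tone that is heard when two notes sound together, at a combination of their frequencies. Later in that century Laplace explained why one integer combination of the longitudes of three moons of Jupiter stays fixed, although no two of the moons share a period.

Both effects have counterparts in networks of self-sustained oscillators. The second is a form of partial synchrony, in which a combination of phases is locked while the single phases drift apart [13]. The first-order phase model of a pairwise coupled network has only pairwise terms, so the strength of such effects is a question about higher orders.

In Refs. [1,2] three Stuart-Landau oscillators in a line were reduced to second order. Triplet and non-structural terms were found, and their scaling was checked numerically. The modes of the third and fourth order were listed in Ref. [2] without coefficients. Low orders are also known for mean-field coupling [3], and the second order is known on arbitrary graphs [4,5], including the motifs that generate it [6]. Recursive schemes reach any given order [7,8]. To my knowledge, none of these works determines the order at which an arbitrary mode appears on an arbitrary graph.

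A bound on this order follows from counting which modes can be formed from a given number of coupling terms. The idea goes back at least to Arnold's estimates for resonance tongues [11]. The difficulty is to show that the bound is attained, since the leading coefficient is a sum of many terms of different signs.

This paper treats the problem on three levels. In section 2.1 the coupling function of Refs. [1,2] is considered. In section 3.1 the combination tones of an asynchronous network are obtained from a positivity argument. Section 3.2 contains the main result, the exact scaling of every resonance tongue on every graph.

## 2 Phase Dynamics

Consider $N$ Stuart-Landau oscillators on a connected undirected graph,

$$\dot A_k=i\omega_kA_k+(1+i\gamma)A_k(1-|A_k|^2)+\varepsilon\sum_{j\sim k}w_{j,k}A_j .\tag{1}$$

As in Refs. [1,2], the weights $w_{j,k}=c_{j,k}e^{i\beta_{j,k}}$ of the two directions of an edge are independent. With $A_k=R_ke^{i\theta_k}$ the isochronic phase is $\varphi_k=\theta_k-\gamma\ln R_k$. The abbreviations

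$$a=1+i\gamma,\qquad b=1-i\gamma,\qquad \lambda=a+b,\qquad s_k=i\omega_k$$

are used throughout. A statement holds for *generic* parameters if it holds outside the zero set of a nonzero real polynomial, hence on an open set of full measure.

A *mode* is a vector $l\in\mathbb Z^N$ with $\sum_jl_j=0$. The nodes with $l_j\ne0$ are called *charged*. A *flow* $\Gamma$ is a finite collection of arcs, i.e., edges of the graph with a direction, where repetitions are allowed. Its divergence at a node is the number of leaving arcs minus the number of entering arcs. It is connected if it is so when directions are ignored. For $l\neq0$ define

$$\begin{aligned}\nu_k(l)&=\min\{|\Gamma|:\ \Gamma\text{ is connected, touches }k\text{ and has divergence }l\},\\ \nu(l)&=\min_k\nu_k(l),\qquad \mu(l)=\min_{t\in\mathbb N,\ t\ge1}\nu(tl).\end{aligned}\tag{2}$$

A flow that attains $\nu_k(l)$ is *minimal for* $(k,l)$. For charged $k$ one has $\nu_k(l)=\nu(l)$.

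On a tree these numbers are explicit. Take the subtree spanned by $k$ and the charged nodes. Each of its edges contributes the modulus of the total charge on one of its sides, or $2$ if that charge is zero. For the line $1-2-3$ this gives

$$\nu_2(l)=\mu(l)=|l_1|+|l_3|,\qquad \nu_1(l)=\begin{cases}|l_1|+|l_3|,&l_1\ne0,\\ |l_3|+2,&l_1=0.\end{cases}\tag{3}$$

Following the parametrization method [8], the invariant torus and its dynamics are sought in the form

$$A_k=z_k(1+u_k),\qquad \bar A_k=z_k^{-1}(1+v_k),\qquad z_k=e^{i\Phi_k},\qquad i\dot\Phi_k=s_k+f_k ,$$

where $u_k,v_k,f_k$ are functions of $\Phi$. With $D=\sum_j(s_j+f_j)z_j\partial_{z_j}$ and $P_k=(1+u_k)(1+v_k)$, Eq. (1) becomes

$$\begin{aligned}Du_k+f_k(1+u_k)&=a(1+u_k)(1-P_k)+\varepsilon\sum_jw_{j,k}\frac{z_j}{z_k}(1+u_j),\\ Dv_k-f_k(1+v_k)&=b(1+v_k)(1-P_k)+\varepsilon\sum_j\bar w_{j,k}\frac{z_k}{z_j}(1+v_j).\end{aligned}\tag{4}$$

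The factor $\varepsilon w_{j,k}z_j/z_k$ is called a positive *link* from the sender $j$ to the receiver $k$, and $\varepsilon\bar w_{j,k}z_k/z_j$ a negative one. A *diagram* $M$ is a finite collection of links. The product of its links is $\xi^M=\varepsilon^{|M|}w^Mz^{m(M)}$, which defines its mode $m(M)$. Its frequency is $S(M)=m(M)\cdot s$. Different diagrams have different monomials $w^M$ in the variables $w,\bar w$.

Replacing positive links by arcs of the same direction, and negative links by arcs of the opposite direction, gives a flow with divergence $m(M)$. Conversely, an arc can be turned into a link of either direction, which then fixes the sign.

A diagram is *rooted* at $k$ if every node it touches can reach $k$ along its links. The empty diagram counts as rooted. By the correspondence above, $\nu_k(l)$ is the smallest size of a diagram with mode $l$ that is rooted at $k$.

Rooted diagrams have a simple *splitting property*. If $M$ is rooted at $k$ and has $r$ links into $k$, it is a sum of $r$ parts, each made of one of these links and a diagram rooted at its sender. To see this, fix a spanning tree of links directed to $k$. Assign each other node to the last link of its tree path, and each remaining link to the part of its receiver.

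Now expand $u_k=\sum_Mu_k^M\xi^M$ over nonempty diagrams, and likewise $v_k$ and $f_k$. With $S=S(M)$, Eqs. (4) give

$$(S+a)u_k^M+av_k^M+f_k^M=X_k^M,\qquad bu_k^M+(S+b)v_k^M-f_k^M=Y_k^M .\tag{5}$$

The right-hand sides contain only smaller diagrams, in terms of three kinds:

- **(A)** products of coefficients of node $k$;
- **(B)** a link from $j$ to $k$, alone or multiplied by a coefficient of node $j$;
- **(C)** terms $m_j(M_1)\,u_k^{M_1}f_j^{M_2}$ with $M_1+M_2=M$, and the same with $v$.

One more condition is needed to define the phases. Two choices are used, one in section 2.1 and one in section 3. The following two lemmas hold for both.

**Lemma 1.** *The coefficients $u_k^M,v_k^M,f_k^M$ vanish unless $M$ is rooted at $k$.*

*Proof.* Use induction on $|M|$. In terms of kind (A) and (B) the sum of the rooted diagrams is rooted at $k$. In a nonzero term of kind (C) the diagram $M_1$ touches $j$, so $M_1+M_2$ is rooted at $k$. ∎

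**Lemma 2.** *Truncate the series at order $n$. For small $\varepsilon$, every solution of Eq. (1) with $\frac12\le|A_k(0)|\le2$ satisfies, after a transient,*

$$A_k=z_k\,(1+u_k(\Phi))+O(\varepsilon^{n+1}),\qquad i\dot\Phi_k=s_k+f_k(\Phi)+O(\varepsilon^{n+1}),$$

*with $\Phi-\varphi=O(\varepsilon)$. The estimates are uniform on compact parameter sets on which no divisor of the recursion vanishes.*

*Proof.* The region $\frac12\le|A_k|\le2$ is forward invariant for small $\varepsilon$. Write $A_k=z_k(1+u_k(\Phi))e^{a\eta_k}$ with real $\eta_k$. At $\varepsilon=0$ this means $\Phi=\varphi$ and $\eta_k=\ln R_k$, so $(\Phi,\eta)$ are coordinates on the region for small $\varepsilon$.

The equations $i\dot\Phi_k=s_k+f_k$ and $\dot\eta_k=1-e^{2\eta_k}$ are exact at $\varepsilon=0$, and they hold up to $O(\varepsilon^{n+1})$ at $\eta=0$. Their error is therefore $O(\varepsilon|\eta|+\varepsilon^{n+1})$. On bounded sets $\eta_k(1-e^{2\eta_k})\le-c\eta_k^2$ with $c>0$. Hence $|\eta|$ decays exponentially to $O(\varepsilon^{n+1})$. ∎

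### 2.1 Order of the Coupling Terms – Isochronic Phases

The choice of Refs. [1,2] is $\Phi=\varphi$. It corresponds to $1+u_k=e^{a\rho_k}$ and $1+v_k=e^{b\rho_k}$ with $\rho_k=\ln R_k$, which only adds terms of kind (A) to the recursion. The divisors are $S+2$. With $E_k=\varepsilon\sum_jw_{j,k}A_j/A_k$ one has $f_k=(bE_k-a\bar E_k)/2$, and the phase model is a formal series

$$\dot\varphi_k=\omega_k+\sum_lQ_{k,l}(\varepsilon)\,e^{il\cdot\varphi}.$$

Call a flow minimal for $(k,l)$ *regular* if its nodes can be ordered, starting with $k$, such that two conditions hold. Every other node has an earlier neighbor in the flow. At every uncharged node $j\neq k$, the arcs joining $j$ to later nodes either all enter $j$ or all leave it.

**Theorem 1.** *Let $l\ne0$. For every graph and all parameters, $Q_{k,l}=O(\varepsilon^{\nu_k(l)})$. If $\gamma\ne0$ and a regular minimal flow exists, the coefficient of $\varepsilon^{\nu_k(l)}$ is nonzero for generic $\omega$ and $w$.*

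*Proof.* The bound is Lemma 1. For the second claim, turn each arc of the regular flow into a link directed to its earlier end. This gives a diagram $M$ rooted at $k$. It suffices to show that $f_k^M$ is not identically zero in $s$. The weights that do not occur in $M$ can be set to zero, with $w$ and $\bar w$ treated as independent.

*Step 1: removing the nonlinearity.* Multiply the term $aA_k(1-|A_k|^2)$ in Eq. (1) by a parameter $\sigma$, so that the divisors become $S+2\sigma$.

Every diagram that contributes to the recursion for $f_k^M$ has a nonzero mode and is a smallest rooted diagram with that mode. Otherwise it could be dropped or replaced by a smaller one, which would reduce $M$. Such a replacement preserves rootedness also in kind (C), because every diagram with the mode $m(M_1)$ touches $j$.

Hence $f_k^M$ is a homogeneous rational function of $(\sigma,s)$ that is regular at $\sigma=0$ for generic $s$. It is enough to show that it is nonzero there.

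*Step 2: the linear network.* At $\sigma=0$ the network is linear and triangular. Let $U$ be its matrix of left eigenvectors, with $U_{j,j}=1$. The entry $U_{j,i}$ is a sum over the paths from $i$ to $j$, where a link with weight $w$ and sender $h$ contributes the factor $\varepsilon w/(s_j-s_h)$. Let $\bar U$ be the same matrix with $(s,w)$ replaced by $(-s,\bar w)$.

The products $(UA)_j(\bar U\bar A)_j$ are conserved. Setting them to $1$ defines series $\rho_j(\varphi)$ over rooted diagrams that solve the invariance equations. They therefore contain the coefficients of Step 1.

Put $\varepsilon w_{i,j}=-s_jx_{i,j}$ and $\varepsilon\bar w_{i,j}=s_j\bar x_{i,j}$, and let $|s_j/s_i|\to\infty$ whenever $j$ precedes $i$. Only paths of one link survive in $U$ and $\bar U$. With $y_j=\sum_ix_{i,j}A_i/z_j$ and $\bar y_j=\sum_i\bar x_{i,j}\bar A_iz_j$ the equations become

$$(e^{a\rho_j}-y_j)(e^{b\rho_j}-\bar y_j)=1,\qquad \frac{f_k}{s_k}=-\frac12\left(b\,y_ke^{-a\rho_k}+a\,\bar y_ke^{-b\rho_k}\right).\tag{6}$$

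*Step 3: inversion.* The first of Eqs. (6) reads $\rho=g(\rho)$ with $2g=-\ln(1-ye^{-a\rho})-\ln(1-\bar ye^{-b\rho})$. The Lagrange formula [14] states that

$$h(\rho)=h(0)+\sum_{n\ge1}\frac1{n!}\,\partial_\rho^{\,n-1}(g^nh')\big|_{\rho=0}.$$

The coefficient of $y^p\bar y^q$ in $g^n$ is proportional to $e^{-(pa+qb)\rho}$. For $h=e^{\zeta\rho}$ the sum is then an exponential series, and

$$[y^p\bar y^q]\,e^{\zeta\rho}=(-1)^{p+q+1}\frac{\zeta}{2d}\binom dp\binom dq,\qquad d=\frac{pa+qb-\zeta}{2},\tag{7}$$

with the limiting value at $d=0$.

Expand Eqs. (6) node by node in the given order. The coefficient of $M$ is a product of multinomial coefficients and one factor for each node. Let node $j$ receive $p$ positive and $q$ negative links, and send $p'$ positive and $q'$ negative ones.

For $j\ne k$ the factor is Eq. (7) with $\zeta=p'a+q'b\neq0$. It equals $1$ if $p=q=0$. In general $\operatorname{Im}d=-\gamma l_j/2$, so it is nonzero at charged nodes. At an uncharged node $d=p-p'=q-q'$, and regularity gives $p=0$ or $q=0$. Thus $d\le0$, and the factor is nonzero because $\binom dp/d$ vanishes only at $d=1,\dots,p-1$, and likewise for $q$.

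For $j=k$, Eqs. (6) and (7) give a nonzero multiple of

$$\binom d{p-1}\binom dq+\binom dp\binom d{q-1},\qquad d=\frac{pa+qb}{2}.$$

For $p=q$ this equals $2p$. For $p\ne q$ the number $d$ is not real, and the expression equals

$$\binom dp\binom dq\frac{(p+q)(d+1)-2pq}{(d-p+1)(d-q+1)}\neq0 .\qquad∎$$

On the line of three every minimal flow is regular. In an all-to-all network a minimal flow has no uncharged node other than $k$, since merging such a node with a neighbor would save an arc. In both cases Theorem 1 gives the exact order of every mode.

For example, Eq. (3) gives $\nu_1=2$ for $(-2,2,0)$, $(-1,2,-1)$ and $(-1,0,1)$. Up to sign, these are precisely the non-constant second-order terms found for the first oscillator in Refs. [1,2]. The mode $(0,1,-1)$ enters that equation only in the third order.

## 3 Phase Dynamics in Normal Form

The coefficients $Q_{k,l}$ depend on how the phases are defined. To find the observable effects, the nonresonant terms are removed, as in Refs. [8,9]. Fix a lattice $\Lambda$ of modes and call $M$ *resonant* if $m(M)\in\Lambda$. For nonresonant $M$ put $f_k^M=0$, so that Eqs. (5) give

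$$\begin{pmatrix}u_k^M\\v_k^M\end{pmatrix}=\frac1{S(S+\lambda)}\begin{pmatrix}S+b&-a\\-b&S+a\end{pmatrix}\begin{pmatrix}X_k^M\\Y_k^M\end{pmatrix}.\tag{8}$$

For resonant $M$ put $bu_k^M=av_k^M$. Then $f_k^M=(bX_k^M-aY_k^M)/\lambda$ and $u_k^M+v_k^M=(X_k^M+Y_k^M)/(S+\lambda)$. This is a series of Lindstedt type; see Ref. [12] for the usual tree expansions.

All coefficients are homogeneous rational functions of $(a,b,s)$. If one of them vanishes for all real $\gamma$ and $\omega$, it vanishes on the complex hyperplane $a+b=2$, and by homogeneity everywhere. The same holds when $s$ is restricted to $l\cdot s=0$. It is therefore enough to find a nonzero value at *unphysical* parameters. Below, $s$ is taken real and $a,b$ negative, and the terms of the recursion are arranged to have one sign.

Let $M$ be rooted at $k$. A *branch at $j$* is a nonempty part $M'$ of $M$ that is rooted at $j$, such that $M-M'$ is rooted at $k$ and, if $j\ne k$, touches $j$. In the recursion for a branch, all factors in terms of kind (A) and (B) belong to branches. So does the factor $f_j^{M_2}$ in kind (C).

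If $M$ comes from a minimal flow, no branch has mode zero, because it could be removed. The sign of the matrix in Eq. (8) is controlled if all branches have positive frequency. This is easy to arrange for flows without directed cycles. Minimal flows can contain such cycles, however, for instance two opposite arcs on an edge that is needed only for connectedness. The next two lemmas deal with them.

Let $\Gamma$ be minimal for $(k,l)$, and let $C$ be a simple directed cycle in it. A *pocket* of $C$ is a set $K$ of nodes of $\Gamma$ with the following properties. It contains a charged node but not $k$, and exactly two arcs of $\Gamma$ join it to the other nodes, both belonging to $C$. One of these arcs enters $K$. The other is its *exit*. Both $K$ and its complement are connected in $\Gamma$, since $\Gamma$ is connected and $C$ meets each of them in a path.

**Lemma 3.** *Every directed cycle of a minimal flow has a pocket.*

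*Proof.* Call $k$ and the charged nodes terminals, and delete the arcs of $C$. Every remaining component meets $C$. A component without terminals has zero divergence, so its arcs could be deleted from $\Gamma$. By minimality it is a single node. The number $r$ of components with terminals is at least two, since otherwise that one component would be a smaller flow.

Contract these $r$ components to points, and cut $C$ into pieces at its visits to them. The pieces are the edges of a connected Eulerian multigraph, so all its cuts are even.

Suppose that no cut has size two. Then the multigraph is 4-edge-connected and has at least $2r$ edges. Every 4-edge-connected multigraph contains two edge-disjoint spanning trees [15]. These use only $2r-2$ pieces, so one of them has fewer than $|C|/2$ arcs. Replacing $C$ by this tree, traversed in both directions, preserves the divergence and keeps the terminals connected. This contradicts minimality.

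Hence there is a cut of two pieces. The components on the side without $k$, together with the pieces between them, form a pocket. ∎

**Lemma 4.** *The arcs of a flow minimal for $(k,l)$ can be turned into links such that the resulting diagram $M$ is rooted at $k$ and, for some $s\in\mathbb R^N$, all its branches have $S>0$. If all arcs at $k$ enter $k$, they all become positive links into $k$.*

*Proof.* *The links.* Every node can reach $k$ without traversing an arc of a directed cycle backwards, because one can go around that cycle instead. Choose a spanning tree of such paths. Turn its arcs into links directed to $k$, and all other arcs into links of their own direction. Then $M$ is rooted at $k$, the last claim holds, and all arcs on directed cycles keep their direction.

*The pockets.* As long as some directed cycle avoids the exits of all pockets chosen so far, choose a pocket of it. The new cycle also avoids the entering arcs of the earlier pockets, so it lies inside or outside each of them.

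If it lies inside $K$, its pocket is contained in $K$, since the complement of $K$ is connected and contains $k$. If it lies outside, the connected set $K$ is contained in the new pocket or disjoint from it. The chosen pockets are thus nested or disjoint, and their boundary arcs are distinct. Let the *block* of a pocket be the set of arcs touching it. The blocks are nested or disjoint as well.

*The frequencies.* An arc from $i$ to $j$ has the frequency $s_i-s_j$. Without the exits the flow has no directed cycle, so some $s^0$ gives a positive frequency to every arc that is not an exit.

Let $K$ be a chosen pocket that contains no other. It contains no directed cycle, since that cycle would contain the exit of a smaller pocket. Choose $\tau^K$ to be zero outside $K$, negative on $K$, and strictly decreasing along the arcs inside $K$. Under $\tau^K$ every arc except the exit of $K$ has a nonnegative frequency.

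The arcs of the defining cycle that touch $K$ form a path with both ends outside $K$, so their frequencies sum to zero. Since $K$ has a charged node, it contains at least one further arc. The block of $K$ therefore has a positive total frequency under $\tau^K$. Every block that contains it has the same total, and all other blocks have total zero.

Now let $s$ be $s^0$ plus a large multiple of $\sum_K\tau^K$. Then all blocks, and all arcs other than exits, have positive frequency.

*The branches.* The exit of a pocket is the only link that leaves it. If a branch $M'$ contains this exit, then $M-M'$ cannot touch the pocket, because it is rooted at $k$. Thus $M'$ contains the whole block. Every branch is therefore a disjoint union of blocks and of arcs that are not exits. ∎

### 3.1 Asynchronous Oscillators – Combination Tones

Away from resonances take $\Lambda=\{0\}$. All $f_k$ are then constant. By Lemma 2, for generic $\omega$ and any fixed $n$ the solutions have the form

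$$A_k=\sum_mA_{k,m}(\varepsilon)\,e^{i(\Phi_k+m\cdot\Phi)}+O(\varepsilon^{n+1}),\qquad \dot\Phi=\Omega(\varepsilon)+O(\varepsilon^{n+1}),$$

with a constant vector $\Omega=\omega+O(\varepsilon^2)$. The coefficient $A_{k,l}$ is the amplitude of the tone at the frequency $\Omega_k+l\cdot\Omega$.

**Theorem 2.** *Fix any connected graph, a node $k$, a mode $l\neq0$ and $n\ge\nu_k(l)$. For generic $(\gamma,\omega,w)$ one has $A_{k,l}=B\varepsilon^{\nu_k(l)}+O(\varepsilon^{\nu_k(l)+1})$ with $B\ne0$.*

*Proof.* By Lemma 1 there is no term of lower order, and $B=\sum_Mu_k^Mw^M$, summed over the smallest rooted diagrams with mode $l$. Take $M$ and $s$ from Lemma 4. Choose $a,b<0$ so small that $S>-\lambda$ for all branches. The claim is that

$$u_j^{M'}>0,\qquad v_j^{M'}>0\qquad\text{for every branch }M'\text{ at }j.\tag{9}$$

No branch is resonant, so all terms containing $f$ drop out of the recursion. What remains is

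$$\begin{aligned}X_j^{M'}&=\Big[-a\,(u_j^2+2u_jv_j+u_j^2v_j)+\varepsilon\sum_iw_{i,j}\frac{z_i}{z_j}(1+u_i)\Big]^{M'},\\ Y_j^{M'}&=\Big[-b\,(v_j^2+2u_jv_j+u_jv_j^2)+\varepsilon\sum_i\bar w_{i,j}\frac{z_j}{z_i}(1+v_i)\Big]^{M'},\end{aligned}$$

where the bracket denotes the coefficient of $\xi^{M'}$.

By induction on $|M'|$ all terms are nonnegative, and the splitting property shows that at least one is positive. If $M'$ has one link into $j$, it is a coupling term. If it has several, it is a term of $u_j^2$. Since $S>-a-b$, all entries of the matrix in Eq. (8) and its prefactor are positive. This proves Eq. (9).

In particular $u_k^M$ is a nonzero rational function, so $B\neq0$ for generic parameters. ∎

### 3.2 Partially Synchronous Oscillators – Resonance Tongues

In Ref. [10] the remote synchronization of the two ends of a line of three was analyzed with the second-order phase model, and in Ref. [8] it was proved for such a chain. Resonant triplet terms were derived from a normal form in Ref. [9]. The following theorem treats all resonances on all graphs.

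Let $l$ be a mode whose entries have greatest common divisor $1$, and put $\mu=\mu(l)$. Let $l\cdot\omega^*=0$ and $\omega=\omega^*+\Delta\,l/|l|^2$, so that $\Delta=l\cdot\omega$ is the detuning. Phases are followed continuously on the real line.

**Theorem 3.** *Fix any connected graph and any such $l$. For generic $\gamma$ and $w$, and generic $\omega^*$ in the resonance hyperplane, there are constants $W,L,\Delta_0,\varepsilon_0>0$ and a function $\Delta_c(\varepsilon)=O(\varepsilon^2)$ with the following property. Let $0<\varepsilon<\varepsilon_0$ and $|\Delta|\le\Delta_0$, and consider any solution of Eq. (1) with $\frac12\le|A_k(0)|\le2$.*

1. *If $|\Delta-\Delta_c|<\frac W2\varepsilon^\mu-L\varepsilon^{\mu+1}$, then $l\cdot\varphi(t)$ is bounded for $t\ge0$.*
2. *If $|\Delta-\Delta_c|>\frac W2\varepsilon^\mu+L\varepsilon^{\mu+1}$, then $|l\cdot\varphi(t)|$ grows linearly in $t$.*

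At resonance the total frequency of a diagram is zero, so its branches cannot all be positive. The proof confines the negative frequencies to a single node, where the equations can be reduced further. Call a node of a flow *pure* if its arcs all enter it or all leave it. A pure node is charged.

**Lemma 5.** *A connected flow of the smallest size with a given nonzero divergence has a pure node.*

*Proof.* If there is no directed cycle, the flow has a source. Otherwise take any charged node as $k$. Reversing a directed cycle preserves the size, the connectedness, and the in- and out-degree of every node. Among all flows obtained by such reversals, choose one with a pocket $K$ of the smallest size, and let $C$ be its cycle.

The set $K$ remains a pocket when $C$ is reversed. Neither before nor after this reversal does it contain a directed cycle, because that cycle would have a smaller pocket by Lemma 3.

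Let $\Pi$ be the path of $C$ in $K$. As $K$ has a charged node, some arc inside $K$ is not on $\Pi$. Suppose that no node of $K$ is pure. This arc can then be continued forwards and backwards inside $K$, without repeating a node, until both ends reach $\Pi$. The resulting path, together with a segment of $\Pi$ or of the reversed $\Pi$, contains a directed cycle inside $K$. This is a contradiction. ∎

*Proof of Theorem 3.* Take $\Lambda=\mathbb Zl$ and truncate at order $\mu$. A nonresonant mode is not proportional to $l$, so the divisors are nonzero for generic $\omega^*$ and small $\Delta$.

*Step 1: the slow phase.* Put $\psi=l\cdot\Phi$. By Lemma 1, diagrams with a nonzero resonant mode contribute only from order $\mu$ on. Diagrams with mode zero give constants and have at least two links. Lemma 2 yields, after a transient,

$$\dot\psi=g(\Delta,\varepsilon)+\varepsilon^\mu Z(\psi,\Delta)+O(\varepsilon^{\mu+1}).\tag{10}$$

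Here $g=\Delta+O(\varepsilon^2)$ is smooth, and $Z$ is a real trigonometric polynomial in $\psi$ with zero mean that depends smoothly on $\Delta$. Steps 2–4 show that $Z(\cdot,0)\not\equiv0$ for generic parameters.

*Step 2: the diagram.* Take a connected flow with $\mu$ arcs whose divergence is a nonzero multiple of $l$. By Lemma 5, after reversing all arcs if necessary, it has a node $k$ that all its arcs enter. Let $M$ be the diagram of Lemma 4.

No link leaves $k$, so $M$ is rooted at no other node. The coefficient of $\xi^M$ in $l\cdot f$ is therefore $l_kf_k^M$, and $l_k\neq0$. It remains to show that $f_k^M\not\equiv0$ on $l\cdot s=0$.

No proper branch is resonant. Mode zero has already been excluded, and a nonzero multiple of $l$ would contradict the definition of $\mu$.

The branches at nodes $j\ne k$ do not touch $k$. Starting from the vector $s$ of Lemma 4, one can thus change $s_k$ to obtain $l\cdot s=0$ while these branches keep $S>0$. After a small perturbation within this hyperplane, all proper branches at $k$ also have $S\neq0$. Fix this $s$. For all sufficiently small $a,b<0$, the induction of Theorem 2 proves Eq. (9) at every node $j\ne k$.

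*Step 3: the equation of the pure node.* Consider series over diagrams rooted at $k$, and set $\xi^{M'}=0$ for every nonempty $M'$ that is not a branch at $k$. This is compatible with multiplication, since the rooted summands of a branch are branches. Powers of series with constant term $1$ are well defined.

In this algebra $D$ reduces to the derivation $\partial\xi^{M'}=S(M')\xi^{M'}$, and $f_k$ reduces to $f=f_k^M\xi^M$. One has $\partial f=0$, and the product of $f$ with any nonconstant monomial is zero. All links into $k$ are positive. Dropping the index $k$, Eqs. (4) become

$$\partial u+f=a(1+u)(1-P)+G,\qquad \partial v-f=b(1+v)(1-P).$$

The forcing $G=\sum G^{M'}\xi^{M'}$ runs over the branches with exactly one link into $k$. Each $G^{M'}$ is $1$ or a coefficient $u_j$ of a branch at $j\neq k$. All of them are positive by Step 2.

Introduce $H=(1+v)^{-\lambda/b}$ and $\kappa=a/\lambda$. The two equations give

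$$\partial P=\lambda P(1-P)+G(1+v),\qquad \partial H=\lambda(P-1)H-\frac\lambda bf .$$

Hence $\partial(PH)=GH^\kappa-(\lambda/b)f$ and $PH=H+\partial H/\lambda+f/b$. Eliminating $P$ leaves a single equation,

$$\partial^2H+\lambda\,\partial H=\lambda\,GH^{\kappa}-\frac{\lambda^2}{b}f .$$

For the proper branches $M'$ at $k$, and for $M$ itself, it says

$$H^{M'}=\frac{\lambda\,[GH^\kappa]^{M'}}{S(M')\,(S(M')+\lambda)},\qquad f_k^M=\frac b\lambda\,[GH^\kappa]^M .\tag{11}$$

*Step 4: the sign.* Let $r$ be the number of links into $k$. Iterating Eqs. (11) gives

$$f_k^M=b\,\lambda^{r-2}\sum J_{M_1,\dots,M_r}(\kappa,\lambda)\;G^{M_1}\cdots G^{M_r}.\tag{12}$$

The sum runs over the unordered decompositions $M=M_1+\dots+M_r$ into branches with one link into $k$. It is not empty, by the splitting property. Each $J$ is a polynomial in $\kappa$ and in the quantities $1/(S(S+\lambda))$ of proper branches. It does not involve the $G^{M_i}$, and it is continuous at $(\kappa,\lambda)=(1,0)$.

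For $\kappa=1$ the recursion (11) is linear. Therefore

$$J_{M_1,\dots,M_r}(1,0)=\sum_{\text{distinct orderings}}\ \prod_{t=1}^{r-1}\frac1{S(M_1+\dots+M_t)^2}>0 .$$

Choose $\lambda<0$ close to $0$ and $\kappa<1$ close to $1$. Then $a=\kappa\lambda$ and $b=(1-\kappa)\lambda$ are small and negative, and all the finitely many $J$ are positive. Every term of the sum in Eq. (12) is positive, so $f_k^M\ne0$. Hence $Z(\cdot,0)\not\equiv0$ for generic physical parameters.

*Step 5: the tongue.* Let $Z_\pm$ be the maximum and minimum of $Z(\cdot,0)$. Put $W=Z_+-Z_->0$ and $Z_c=(Z_++Z_-)/2$. By the implicit function theorem, $g(\Delta_c,\varepsilon)+\varepsilon^\mu Z_c=0$ has a solution $\Delta_c=O(\varepsilon^2)$. For $\mu=1$ this uses that $Z$ is a single harmonic, so that $Z_c=0$. Equation (10) becomes

$$\dot\psi=(\Delta-\Delta_c)(1+O(\varepsilon))+\varepsilon^\mu\left(Z(\psi,0)-Z_c\right)+O(\varepsilon^{\mu+1}).$$

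Take $L$ large. In case 1, $\dot\psi$ is positive at every maximum of $Z(\cdot,0)$ and negative at every minimum. These points recur with period $2\pi$, so $\psi$ is trapped. In case 2, $\dot\psi$ has a fixed sign and is bounded away from zero. Since $\psi-l\cdot\varphi$ is bounded, both claims follow. ∎

The mean frequencies are $\omega+O(\varepsilon)$. Inside the tongue, every fixed combination of phases that is nonresonant at $\omega^*$ therefore keeps drifting for small $\varepsilon$. Boundedness of $l\cdot\varphi$ is not affected by a bounded change of the phases, so the exponent $\mu$ does not depend on their definition. Three examples illustrate the result.

For the line of three, every resonance has a tongue of order $\varepsilon^{|l_1|+|l_3|}$. Take $l=(1,-2,1)$, the two positive links into node $2$, and $\delta=\omega_1-\omega_2$. Equations (11) give $f_2^M=-(1+\gamma^2)/(4+\delta^2)$, which corresponds to the term

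$$-\frac{2\varepsilon^2(1+\gamma^2)\,c_{1,2}c_{3,2}}{4+\delta^2}\,\sin(\psi+\beta_{1,2}+\beta_{3,2})$$

in $\dot\Phi_2$. This agrees with the second-order formulas of Ref. [2] at resonance.

For the difference of two phases, a flow with divergence $tl$ contains $t$ arc-disjoint paths between the two nodes. Hence $\mu$ is their distance in the graph. Remote synchronization over a distance $d$ generically occurs in a detuning range of exact order $\varepsilon^d$.

On graphs with cycles a higher harmonic can precede the fundamental. Take a ring of six oscillators and $l=(1,-1,1,-1,1,-1)$. Every arc joins an odd and an even node, so a flow with divergence $l$ has an odd number of arcs. Five arcs would have to form a path through all six nodes, and the charges force zero net flow on two of its edges. Thus $\nu(l)\ge7$. In contrast, one arc on each edge, directed from the odd to the even node, has divergence $2l$. Since $\nu(tl)\ge3t$, it follows that $\mu=6$. The tongue has width of order $\varepsilon^6$, and its leading term is a pure second harmonic of $\psi$.

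## 4 Summary

The order at which a mode appears in a Stuart-Landau network is governed by connected flows on its graph. In the isochronic coupling function of oscillator $k$, the mode $l$ is $O(\varepsilon^{\nu_k(l)})$. For $\gamma\neq0$ this order is generically exact whenever a regular minimal flow exists. That covers all modes of the line of three and of all-to-all networks. Exactness in the isochronic phases for the remaining modes is not proved here.

The two observable quantities need no such restriction. On every connected graph, each combination tone generically has the exact order $\nu_k(l)$. The proof continues the coefficients to parameters at which the recursion has only positive terms.

Each resonance generically produces a partially synchronous state, in a tongue whose width has the exact order $\mu(l)$. The triplet terms of Refs. [1,2] are thus the first members of an infinite family of many-body interactions with a dynamical effect. For special parameters, such as symmetric weights, the leading coefficients might vanish, and the exponents are then only bounds. The constants depend on the graph and on the mode.
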